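\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\begin{document}

\title{Which Finite Spectra Are $A_\infty$-Rings? A Universality Theorem}
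\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a finite spectrum. In order to apply to $X$ the noncommutative algebra developed by Lurie in \cite{DAG}, one must first make $X$ into an $A_\infty$-ring. The corresponding problem in ordinary algebra is trivial, since every finitely generated abelian group underlies a ring. In stable homotopy theory it is not, and it comes in two forms:
\begin{itemize}
\item[$(A)$] Does $X$ admit the structure of an $A_\infty$-ring?
\item[$(B)$] Suppose that $X$ is given a multiplication which is unital, associative and commutative up to homotopy. Can this multiplication be refined to an $A_\infty$-structure, or to an $E_\infty$-structure?
\end{itemize}

The usual approach is to climb Stasheff's tower of $A_n$-structures \cite{stasheff} one step at a time. This has been made into an obstruction theory by Robinson \cite{robinson}, Goerss and Hopkins \cite{GH}, Angeltveit \cite{angeltveit} and others. Even for spectra with two cells the answers are delicate: the Moore spectrum $S/p$ is never an $A_\infty$-ring, while Burklund has shown that $S/8$ is one, as is $S/p^2$ for odd $p$ \cite{burklund}. One would like to have a general criterion.

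Our goal in this paper is to show that $(A)$ and $(B)$ are universal problems. To every recursively enumerable system of polynomial equations in countably many unknowns we associate a \emph{finite} spectrum $X$. The $2$-localization of $X$ admits an $A_\infty$-structure if and only if the system has a solution in $\Z_{(2)}$, and the $2$-completion admits one if and only if the system has a solution in $\Z_2$. There is a parallel statement for $(B)$; see Theorem \ref{main}. This has the following consequences:
\begin{itemize}
\item[$(1)$] No algorithm decides $(A)$ or $(B)$, even after completion at $2$.
\item[$(2)$] Before completion, both problems are $\Sigma^1_1$-hard: they are at least as hard as deciding whether a computable tree has an infinite branch. In particular, the finite spectra which admit $A_\infty$-structures cannot be characterized by any formula of first-order arithmetic.
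\item[$(3)$] There is a finite spectrum which admits an $A_n$-structure for every $n$, and admits an $A_\infty$-structure rationally and after completion at each prime, but which is not an $A_\infty$-ring.
\end{itemize}

We state the theorem and derive these consequences in \S\ref{statement}. In \S\ref{equations} we compress an infinite system of equations into a finite system over a ring $F$ of noncommutative power series, and then into a configuration of points and lines over $F$. In \S\ref{forward} we realize $F$ as the endomorphism ring of a module over a square-zero algebra. This allows us to record the configuration in a finite homotopy commutative ring spectrum $R$, whose multiplication can be made coherent whenever the equations have a solution. To treat $(A)$ we must also prevent a spectrum from carrying multiplications other than the intended one. We therefore take $X$ to be a derived centralizer in a matrix algebra over $R$, chosen so that the multiplication table of $R$ is written into the attaching maps of $X$. In \S\ref{backward} we prove that \emph{every} ring structure on $X$ reproduces this table (Proposition \ref{rigid}), and we extract a solution from the higher products.

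Undecidability itself is not new in homotopy theory. Anick \cite{anick} and \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{CKMVW} reduce Hilbert's tenth problem to questions about finite complexes. Closer to our subject, Manolescu and Rozenblyum \cite{MR} and Rivera \cite{rivera} prove that quasi-isomorphism of finitely generated semifree differential graded algebras is undecidable. These results do not concern the existence of coherent multiplications. The methods of \S\ref{equations} are elementary, and we claim no originality for them. The idea of storing a computation in the coefficients of a power series appears in work of Denef and Lipshitz \cite{DL}, and the use of centralizers to define subrings of free algebras in work of Kharlampovich and Myasnikov \cite{KM}. The configurations are those of von Staudt, as used in Mn\"ev's universality theorem \cite{mnev} and, over noncommutative rings, in \cite{KPY}.

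\subsection*{Notation and Terminology}

We use \cite{DAG} and \cite{HA} as references for ring spectra and their modules. We write $S$ for the sphere spectrum and $\otimes$ for the smash product. For an integer $c$ we let $S/c$ denote the cofiber of $c: S\to S$, so that $S/0=S\oplus\Sigma S$. We let $\delta$ denote the composite $S/c\to\Sigma S\to\Sigma S/c$. The homology $H_*$ of a spectrum is always taken with coefficients in $\F_2$, and $|t|$ denotes the homological degree of $t$. A \emph{homotopy ring spectrum} is an algebra object of the homotopy category of spectra. An \emph{$A_n$-structure} is a nonunital $A_n$-structure whose multiplication has a unit up to homotopy.

If $\Lambda$ is a commutative ring, we write $F_\Lambda=\Lambda\langle\!\langle x_1,\ldots,x_r\rangle\!\rangle$ for the ring of power series in noncommuting variables, and $\fm$ for the ideal of series without constant term. The coefficient of a word $w$ in a series $f$ is denoted by $f(w)$.

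\section{The Existence Problem}\label{statement}

In \S\ref{s11} we formulate our main result, whose proof will occupy the rest of the paper. The applications in \S\ref{s12} use only its statement.

\subsection{The Universality Theorem}\label{s11}

By a \emph{recursive system} we mean a recursively enumerable set of polynomial equations with integer coefficients in commuting unknowns $a_0,a_1,\ldots$.

\begin{theorem}\label{main}
Given a program enumerating a recursive system $\calP$, one can effectively construct a finite commutative homotopy ring spectrum $R$ and a finite spectrum $X$ with the following property. Let $k$ be a connective $E_\infty$-ring, and consider the conditions:
\begin{itemize}
\item[$(1)$] The system $\calP$ has a solution in $\pi_0k$.
\item[$(2)$] The multiplication on $k\otimes R$ refines to the structure of an $E_\infty$-algebra over $k$.
\item[$(3)$] The multiplication on $k\otimes R$ refines to the structure of an $A_\infty$-algebra over $k$.
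\item[$(4)$] The $k$-module $k\otimes X$ admits some structure of $A_\infty$-algebra over $k$.
\end{itemize}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $k$ is the $2$-local sphere $S_{(2)}$ or the $2$-complete sphere $S^\wedge_2$, the four conditions are equivalent.
\end{theorem}

The implication $(2)\Rightarrow(3)$ is trivial. The others are Propositions \ref{onetwo}, \ref{threefour} and \ref{fourone}.

\begin{remark}
Localization and completion at $2$ are symmetric monoidal localizations. Thus for $k=S_{(2)}$ or $S^\wedge_2$, condition $(4)$ says simply that the spectrum $X_{(2)}$ or $X^\wedge_2$ underlies an $A_\infty$-ring. Neither a multiplication nor a unit is prescribed.
\end{remark}

\begin{warning}
We do not assert that the conditions are equivalent for $k=S$. In that case each of $(2)$, $(3)$ and $(4)$ is implied by solvability in $\Z$ and implies solvability in $\Z_{(2)}$, which suffices for our applications. The spectra $R$ and $X$ have cells of negative dimension, and these are essential to the proof. We make no claim about connective finite spectra.
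\end{warning}

\subsection{Applications}\label{s12}

\begin{corollary}
There is no algorithm which decides whether the $2$-completion of a finite spectrum admits an $A_\infty$-structure. Nor is there one which decides whether the $2$-completion of a finite commutative homotopy ring spectrum refines to an $A_\infty$-ring, or to an $E_\infty$-ring.
\end{corollary}

\begin{proof}
Given a Turing machine, let $\calP$ consist of the equation $0=0$, together with the equation $0=1$ if the machine halts.
\end{proof}

\begin{corollary}\label{analytic}
There is a computable sequence of finite spectra $X_n$ such that the set of $n$ for which $X_n$ admits an $A_\infty$-structure is $\Sigma^1_1$-complete. The same holds for $A_\infty$- and for $E_\infty$-refinements of finite commutative homotopy ring spectra.
\end{corollary}

\begin{proof}
There is a uniformly computable sequence of trees $T_n\subseteq\mathbf{N}^{<\omega}$ such that the set of $n$ for which $T_n$ has an infinite branch is $\Sigma^1_1$-complete \cite[Chapter 16]{rogers}. Given a tree $T$, introduce unknowns $b_s$, $c_s$ and $y_{s,m,j}$, for $s\in\mathbf{N}^{<\omega}$, $m\geq0$ and $1\leq j\leq4$. Impose the equations $b_\emptyset=1$, $b_s=0$ for $s\notin T$, and
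$$ b_s\cdot\prod_{i<m}(1-b_{si})\cdot\Big(c_s-m-\sum_{j}y_{s,m,j}^2\Big)=0 .$$
Given an infinite branch, let $b$ be its characteristic function, and for $s$ on the branch let $c_s$ be the entry following $s$. The four squares theorem then supplies a solution in $\Z$. Conversely, consider a solution in $\Q$ and a node with $b_s=1$. Then $b_{si}=1$ for some $i$, since otherwise $c_s\geq m$ for all $m$. Hence $T$ has an infinite branch. Now apply Theorem \ref{main} with $k=S$ and $k=S_{(2)}$.
\end{proof}

\begin{corollary}
There is a finite spectrum $X$ with the following properties:
\begin{itemize}
\item[$(a)$] For every $n$, the spectrum $X$ admits an $A_n$-structure.
\item[$(b)$] The spectra $X_\Q$ and $X^\wedge_p$, for all primes $p$, admit $A_\infty$-structures.
\item[$(c)$] Neither $X$ nor $X_{(2)}$ admits an $A_\infty$-structure.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\calP$ assert that $a_0-m$ is a sum of four squares for each $m\geq0$. There is no solution in $\Q$, which gives $(c)$. Every $p$-adic integer is a sum of four squares, since $\mathbf{N}$ is dense in the compact ring $\Z_p$. This gives $(b)$ for the completions. By Definition \ref{defX}, the spectrum $X_\Q$ has $\Q$ as a summand, so it carries a square-zero multiplication.

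To prove $(a)$, choose a nonprincipal ultrafilter on $\mathbf{N}$ and set $k=\varinjlim_U\prod_US$, where $U$ ranges over the ultrafilter. Then $\pi_0k$ is an ultrapower of $\Z$, in which $\calP$ has a solution with $a_0=(0,1,2,\ldots)$. So $k\otimes X$ is an $A_\infty$-algebra over $k$. For any $E_\infty$-ring $k'$, let $\mathcal{A}_n(k')$ be the space of nonunital $A_n$-structures on $k'\otimes X$ in $\Mod_{k'}$. It is built by finitely many fiber products from the spaces $\Omega^\infty(k'\otimes (X^\vee)^{\otimes j}\otimes X)$, naturally in $k'$ \cite[\S4.1.6]{HA}. Since $X$ is finite, $\mathcal{A}_n$ preserves products and filtered colimits. Our point of $\mathcal{A}_n(k)$ therefore comes from $\prod_U\mathcal{A}_n(S)$ for some $U$. After shrinking $U$, so do the unit and the two homotopies which it satisfies. Projection to one factor proves $(a)$.
\end{proof}

\section{Equations and Configurations}\label{equations}

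In this section we reduce a recursive system $\calP$ to finite data. In \S\ref{s21} we replace it by finitely many equations in power series, and in \S\ref{s22} we replace those by conditions asserting that the product of a row and a column vanishes.

\subsection{Noncommutative Power Series}\label{s21}

\begin{definition}
An \emph{elementary system} consists of a finite set of variables, one of which is the constant $1$, and a finite set of equations of the forms $z''=z+z'$ and $z''=z'z$. We always include the equations $z=1\cdot z$ and $z=z\cdot1$.
\end{definition}

\begin{proposition}\label{series}
From $\calP$ one can construct an integer $r$, an elementary system $\calE$ with distinguished variables $X_1,\ldots,X_r$, and a solution $z\mapsto\bar z$ of $\calE$ in $\Z$ with $\bar X_i=0$, such that the following hold for every commutative ring $\Lambda$:
\begin{itemize}
\item[$(a)$] If $\calP$ has a solution in $\Lambda$, then $\calE$ has a solution in $F_\Lambda$ with constant terms $\bar z$ and with $X_i=x_i$.
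\item[$(b)$] If $\calE$ has a solution in $F_\Lambda$ in which the $X_i$ lie in $\fm$ and form a basis of $\fm/\fm^2$, then $\calP$ has a solution in $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
In the situation of $(b)$, the substitution $x_i\mapsto X_i$ is an automorphism of $F_\Lambda$. So we need only consider solutions with $X_i=x_i$. We first construct a finite system of polynomial equations, with the $x_i$ as coefficients, which is solvable in $F_\Lambda$ if and only if $\calP$ is solvable in $\Lambda$. We use two observations about a letter $t$:
\begin{itemize}
\item[$(i)$] A series commutes with $t$ if and only if it lies in $\Lambda[[t]]$. In particular, a series is a scalar if and only if it commutes with two distinct letters.
\item[$(ii)$] A series $f$ satisfies $f(t^n)=0$ for all $n\geq 0$ if and only if it has the form $th-ht+\sum_{x\neq t}xh_x$. Indeed, modulo commutators with $t$, the word $t^ixw$ equals $xwt^i$.
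\end{itemize}

By adding unknowns, we may assume that $\calP$ is a computable sequence of equations of the forms $a_ia_j=a_l$, $a_i+a_j=a_l$ and $1=a_l$. Choose letters $t,p,s,o$. Introduce unknown series $g,g_1,G$ subject to
$$ gt=tg,\qquad g_1=1+tg_1,\qquad G=g+gpg+gsg_1+g_1sg+o. $$
Then $g=\sum a_it^i$ for an arbitrary sequence $a_i\in\Lambda$, and
$$ G(t^i)=a_i,\qquad G(t^ipt^j)=a_ia_j,\qquad G(t^ist^j)=a_i+a_j,\qquad G(o)=1. $$
Thus the $n$th equation of $\calP$ reads $G(w_n)=G(w'_n)$, for computable sequences of words $w_n$ and $w'_n$.

Every computable function on words is computed by a queue machine, using one additional letter \cite{SS}. Such a machine has finitely many states and stores a single word. In each non-halting state it either appends a fixed letter on the right and passes to a fixed state, or it deletes the leftmost letter and passes to a state depending on that letter (or on the word being empty). Choose machines computing $t^n\mapsto w_n$ and $t^n\mapsto w'_n$, with initial states $\sigma_0$ and $\sigma'_0$. Let $x_1,\ldots,x_r$ be all the letters involved.

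For each state $\sigma$ introduce an unknown series $f_\sigma$. Require that $f_\sigma=G$ if $\sigma$ is a halting state, and that $f_\sigma(w)=f_{\sigma'}(w')$ whenever one step leads from $(\sigma,w)$ to $(\sigma',w')$. The latter requirement amounts to finitely many equations. To see this, use $(i)$ to write
$$ f_\sigma=c_\sigma+\sum_xxf_{\sigma,x}=c_\sigma+\sum_xf^x_\sigma x $$
with $c_\sigma$ a scalar. An appending instruction then reads $f_\sigma=f^x_{\sigma'}$, and a deleting instruction reads $f_{\sigma,x}=f_{\sigma_x}$ and $c_\sigma=c_{\sigma_\emptyset}$. For any $G$ these equations can be solved: let $f_\sigma(w)$ be the coefficient in $G$ of the output obtained from $(\sigma,w)$, or zero if the machine never halts. In every solution we have $f_{\sigma_0}(t^n)=G(w_n)$ and $f_{\sigma'_0}(t^n)=G(w'_n)$. It remains to impose $(ii)$ on $f_{\sigma_0}-f_{\sigma'_0}$.

By naming subterms, we may assume that each of our equations has one of the forms $Y_3=Y_1+Y_2$, $Y_3=Y_1Y_2$, $Y=1$ or $Y=x_i$. We now remove the constant terms. Replace each unknown $Y$ by two unknowns $Y'$ and $Y''$ subject to $Y'x_2=x_1Y''$. This equation holds exactly when $Y'=x_1Y$ and $Y''=Yx_2$ for some $Y$. The four forms become
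$$ Y_3'=Y_1'+Y_2',\qquad Y_3'x_2=Y_1'Y_2'',\qquad Y'=x_1,\qquad Y'=x_1x_i. $$
Writing $X_i$ for $x_i$ and naming the products, we obtain $\calE$. We set $\bar z=0$ for every variable other than $1$.
\end{proof}

\begin{notation}\label{Eq}
Fix an integer $m\geq1$, to be chosen in Notation \ref{alpha}, and set $q=2^m$. Enlarge $\calE$ by a variable $2=1+1$, by its $m$ successive squares (the last of which has the value $2^q$), and by variables $X'_i=2^q+X_i$. This adds $O(m)$ variables and equations, and Proposition \ref{series} remains valid.
\end{notation}

\subsection{Points and Lines}\label{s22}

\begin{definition}\label{config}
We associate to $\calE$ a list of \emph{points}, which are column vectors of length three, and a list of \emph{lines}, which are row vectors. Their entries are zero or, up to sign, variables of $\calE$. The points are:
\begin{itemize}
\item the standard basis vectors $e_1,e_2,e_3$;
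\item the vectors $P_z=(1,z,0)$, $P'_z=(1,0,z)$ and $P''_z=(0,1,-z)$, for each variable $z$;
\item the vector $P_{z,z'}=(1,z,z')$, for each equation $z''=z+z'$.
\end{itemize}
The lines, and the points declared to be \emph{incident} to them, are as follows:
$$\begin{array}{lll}
 & \text{line} & \text{incident points}\\ \hline
\text{coordinate lines} & (0,0,1) & e_1,\ e_2,\ \text{all }P_z\\
 & (0,1,0) & e_1,\ e_3,\ \text{all }P'_z\\
 & (1,0,0) & e_2,\ e_3,\ \text{all }P''_z\\
\text{for each equation }z''=z'z & (-z'',z',1) & P_z,\ P''_{z'},\ P'_{z''}\\
\text{for each equation }z''=z+z' & (-z,1,0) & e_3,\ P_z,\ P_{z,z'}\\
 & (-z',0,1) & e_2,\ P'_{z'},\ P_{z,z'}\\
 & (-z'',1,1) & P''_1,\ P'_{z''},\ P_{z,z'}\\
\text{for each }z\in\{X_i,X'_i\} & (0,1,0) & e_1,\ P_z.
\end{array}$$
The lines in the last row are called \emph{special}, and the others \emph{ordinary}. We number the points $P_1,\ldots,P_s$ and the lines $L_1,\ldots,L_{s'}$; the letters $a$ and $b$ will always refer to this numbering. Substituting the integers $\bar z$ gives vectors $\bar P_a$ and $\bar L_b$.
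\end{definition}

Suppose that $P_a$ and $L_b$ are incident. For any solution of $\calE$ in a ring, $L_bP_a=0$ if $L_b$ is ordinary, and $L_bP_a\in\{0,z\}$ if $L_b$ is the special line of $z$. We will need a converse.

\begin{lemma}\label{staudt}
Let $F$ be a local ring with residue field $\F_2$. Suppose given columns $p_a$ and rows $l_b$ over $F$ which have the same reductions as $\bar P_a$ and $\bar L_b$, and elements $f_b\in F$ which vanish when $L_b$ is ordinary. Assume that $l_bp_a\in f_bF$ for all incident pairs. Then $\calE$ has a solution in $F$ with the following property: if $L_b$ is the special line of $z$, then $gz\in f_bF$ for some unit $g$.
\end{lemma}

\begin{proof}
We may change basis by a matrix which reduces to the identity, rescale columns by units on the right, and rescale ordinary rows by units on the left. We can therefore assume that the points $e_i$ are the standard basis, and that the last entry displayed as $1$ in each ordinary line equals $1$. The coordinate lines then allow us to normalize the columns corresponding to $P_z$, $P'_z$, $P''_z$ as
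$$ (1,A_z,0),\qquad(1,0,B_z),\qquad(0,1,-C_z). $$
Rescaling $e_2$ and $e_3$ beforehand, we arrange that $A_1=B_1=1$.

The line of an equation $z''=z'z$ must be $(-B_{z''},C_{z'},1)$, so that $B_{z''}=C_{z'}A_z$. The equations $1=1\cdot1$, $z=1\cdot z$ and $z=z\cdot1$ give in turn $C_1=1$, $B_z=A_z$ and $B_z=C_z$. The three lines of an equation $z''=z+z'$ must be $(-A_z,1,0)$, $(-A_{z'},0,1)$ and $(-A_{z''},1,1)$. They annihilate a column whose first entry is a unit, so $A_{z''}=A_z+A_{z'}$. Thus $z\mapsto A_z$ is a solution.

Finally, let $(g',g,g'')$ be the special line of $z$. Then $g$ is a unit, and both $g'$ and $g'+gA_z$ lie in $f_bF$.
\end{proof}

\section{From Solutions to Ring Spectra}\label{forward}

Throughout this section, $k$ is a connective $E_\infty$-ring and $\Lambda=\pi_0k$. In \S\ref{s31} we record the instance of Koszul duality which relates $F_\Lambda$ to module spectra. We construct $R$ in \S\ref{s32} and $X$ in \S\ref{s33}, proving the implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ of Theorem \ref{main} along the way.

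\subsection{Modules over Square-Zero Algebras}\label{s31}

Let $A=S\oplus\bigoplus_{j=1}^rS^{-1}$ be the trivial square-zero $E_\infty$-ring on classes $v_1,\ldots,v_r$ of degree $-1$. We set $A_k=k\otimes A$, and regard $k$ as an $A_k$-module via the augmentation.

\begin{lemma}\label{koszul}
There is a ring isomorphism $F_\Lambda\simeq\pi_0\End_{A_k}(k)$ with the following properties:
\begin{itemize}
\item[$(a)$] The map of $k$-modules underlying a series $f$ is its constant term.
\item[$(b)$] Let $c\in\Z$. On the cofiber of $c+x_i$, whose underlying $k$-module is $k\otimes S/c$, the class $v_i$ acts by $\delta$ and the other $v_j$ act by zero.
\end{itemize}
\end{lemma}

\begin{proof}
The skeletal filtration of the bar construction $k\otimes_{A_k}k$ has as its $n$th quotient a free $k$-module on $r^n$ generators of degree zero. Since $k$ is connective, $k\otimes_{A_k}k$ is free on generators of degree zero. Hence base change along $k\to\Lambda$ does not alter the ring $\pi_0\End_{A_k}(k)=\pi_0\Map_k(k\otimes_{A_k}k,k)$. Nor does it alter the group of maps $k\otimes S/c\to k\otimes\Sigma S/c$, which is $\Lambda/c$ with generator $\delta$. We may thus assume that $k=\Lambda$, and compute with differential graded modules.

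The module $\Lambda$ has a semifree resolution $Q$, with a generator $q_w$ of degree zero for each word $w$, where $dq_\emptyset=0$ and $dq_{x_jw}=v_jq_w$. For $f\in F_\Lambda$ set $\phi_f(q_w)=\sum_{w=w'w''}f(w'')q_{w'}$. These are chain maps satisfying $\phi_f\phi_g=\phi_{fg}$, and composition with $Q\to\Lambda$ identifies $F_\Lambda$ with the complex $\Hom_{A_\Lambda}(Q,\Lambda)$. This gives the isomorphism and $(a)$.

Let $f$ have constant term $c$. The action of $v_j$ on the cone of $\phi_f$ is detected in homology with coefficients in $\Lambda/c$, which is free on $q_\emptyset$ and its suspension. Multiplication by $v_j$ carries the suspension of $q_\emptyset$ to that of $\pm dq_{x_j}$. This is homologous to $\pm\phi_f(q_{x_j})\equiv\pm f(x_j)q_\emptyset$. The sign is independent of $f$ and $j$, so $(b)$ holds after replacing all $x_j$ by $-x_j$ if necessary.
\end{proof}

\begin{remark}\label{glue}
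Let $\calC$ be a presentable stable $\infty$-category, let $S\oplus U$ be a trivial square-zero algebra, and let $\phi:U\otimes Y_0\to Y_1$ be a map in $\calC$. Form the pushout of the diagram of $(S\oplus U)$-modules
$$ (S\oplus U)\otimes Y_0\leftarrow U\otimes Y_0\stackrel{\phi}{\rightarrow}Y_1, $$
where the last two terms are modules via the augmentation. It depends functorially on $\phi$. Its underlying object is naturally $Y_0\oplus Y_1$, and $U$ acts by $\phi$ on $Y_0$ and by zero on $Y_1$.
\end{remark}

\subsection{The Homotopy Ring Spectrum $R$}\label{s32}

Let $A'$ and $A''$ be the trivial square-zero $E_\infty$-rings on classes $u_a$ and $u'_b$, one for each point and for each line respectively, of degrees
$$ |u_a|=-32a,\qquad|u'_b|=-32(s+1)b. $$
Set $B=A\otimes A'\otimes A''$. We refer to the classes $v_j$, $u_a$ and $u'_b$ as the \emph{generators}. A $B$-module in the homotopy category is a spectrum with commuting operators $v_j,u_a,u'_b$ such that the product of any two from the same family vanishes.

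\begin{definition}\label{defR}
Set $T_b=S$ if $L_b$ is ordinary, and $T_b=S/\bar z$ if $L_b$ is the special line of $z$ (so that $\bar z$ is $0$ or $2^q$). For $a,b\geq1$ set
$$ M_{00}=S^{\oplus3},\qquad M_{a0}=S,\qquad M_{0b}=T_b,\qquad
M_{ab}=\begin{cases}0&\text{if $P_a$ and $L_b$ are incident}\\T_b&\text{otherwise.}\end{cases}$$
Let $d_{ab}=32\big((s+1)(s'+1)+s-a+(s+1)b\big)$ and $M=\bigoplus_{a,b\geq0}\Sigma^{-d_{ab}}M_{ab}$. We make $M$ a $B$-module in the homotopy category by the following rules, all other components being zero:
\begin{itemize}
\item The class $u_a$ acts by $\bar P_a:M_{a0}\to M_{00}$, and by the identity $M_{ab}\to M_{0b}$ for nonincident pairs.
\item The class $u'_b$ acts by $\bar L_b:M_{00}\to S\to M_{0b}$, and by $\bar L_b\bar P_a:M_{a0}\to S\to M_{ab}$ for nonincident pairs.
\item The class $v_i$ acts by $\delta$ on each copy of $T_b$ for which $L_b$ is the special line of $X_i$ or of $X'_i$.
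\end{itemize}
These operators satisfy the required relations, because $\bar L_b\bar P_a$ vanishes in $\pi_0T_b$ for incident pairs and $\delta$ vanishes on the bottom cell. We let $R=B\oplus M$ be the trivial square-zero extension, formed in the homotopy category.
\end{definition}

\begin{remark}\label{cells}
The spectrum $R$ is a finite sum of spheres and mod $2^q$ Moore spectra. Its cells lie in dimensions between $-D$ and $0$, where $D=64(s+1)(s'+1)$. Put $u_0=u'_0=1$. The summand $A\,u_au'_b$ has cells in dimensions $n$ and $n-1$, and the summand $\Sigma^{-d_{ab}}M_{ab}$ has cells in dimensions $n$ and possibly $n+1$. Here $n$ is a multiple of $32$, and different summands have different values of $n$.
\end{remark}

\begin{proposition}\label{onetwo}
If $\calP$ has a solution in $\Lambda$, then $k\otimes R$ refines to an $E_\infty$-algebra over $k$.
\end{proposition}

\begin{proof}
Choose a solution of $\calE$ as in Proposition \ref{series}$(a)$, and view its values as endomorphisms of the $A_k$-module $k$. Let $\widetilde T_b$ be $k$ if $L_b$ is ordinary, and the cofiber of $z:k\to k$ if $L_b$ is the special line of $z$. Define $A_k$-modules $\widetilde M_{ab}$ as in Definition \ref{defR}, with $k$ and $\widetilde T_b$ in place of $S$ and $T_b$. The points and lines give maps $P_a:\widetilde M_{a0}\to\widetilde M_{00}$ and $L_b:\widetilde M_{00}\to\widetilde M_{0b}$. For each $a,b\geq1$ we complete these to a commutative square
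$$\begin{array}{ccc}
\widetilde M_{a0}&\longrightarrow&\widetilde M_{00}\\
\downarrow&&\downarrow\\
\widetilde M_{ab}&\longrightarrow&\widetilde M_{0b}.
\end{array}$$
For an incident pair we do this by choosing a nullhomotopy of $L_bP_a$. Otherwise we take the lower map to be the identity.

Let $\Gamma$ be the quiver with arrows $a\to0$, and $\Gamma'$ the quiver with arrows $0\to b$. Neither has a composable pair of arrows, so our squares define a functor $\Gamma\times\Gamma'\to\Mod_{A_k}$. Applying Remark \ref{glue} in the direction of $\Gamma$ gives a $\Gamma'$-diagram of $A_k\otimes A'$-modules. Applying it again gives a module $\widetilde M$ over $k\otimes B$. By Lemma \ref{koszul}, its underlying module in the homotopy category is $k\otimes M$. The trivial square-zero extension $(k\otimes B)\oplus\widetilde M$ is the desired $E_\infty$-algebra.
\end{proof}

\subsection{The Spectrum $X$}\label{s33}

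A spectrum with $S$ as a summand always carries a square-zero multiplication. We therefore pass to a matrix algebra whose unit does not split off.

\begin{notation}
Let $N$ be the cofiber of $\nu^2:S^6\to S$, and let $\rho:N\to S^7$ be the projection onto the top cell. Let $\varphi\in\pi_{-7}\End(N)$ be the composite of $\rho$ with the inclusion of the bottom cell, so that $\varphi^2=0$. We let $E$ denote the homotopy ring spectrum $\End(N)\otimes R$.
\end{notation}

\begin{notation}\label{alpha}
We use two explicit families of stable homotopy classes from \cite{adams}. For $n\equiv2\pmod8$, let $\alpha(n)\in\pi_nS$ be Adams' class $\mu_n$, which has nonzero image in $\pi_nKO$. For $n\equiv3\pmod8$, let $\alpha(n)$ be a generator of the image of the $J$-homomorphism.

Number the generators of $B$ from $1$ to $\ell$, and set $I=\{1,\ldots,\ell\}\times\{0,1\}$. For $i=(l,0)$ let $t_i=1$, and for $i=(l,1)$ let $t_i$ be the $l$th generator. In both cases set
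$$ n_i=2+8Dl-|t_i|,\qquad\alpha_i=\alpha(n_i). $$
The integers $n_i$ are distinct, and are congruent to $2$ or $3$ modulo $8$. They are bounded by a polynomial in the integer $m$ of Notation \ref{Eq}, whereas $q=2^m$. We now fix $m$ so that $2^{q-1}\geq2(n_i+1)$ for all $i$.
\end{notation}

\begin{definition}\label{defX}
Let $\kappa_l\in\pi_{8Dl-5}E$ be the sum of the classes $\alpha_i(\varphi\otimes t_i)$ for $i=(l,0)$ and $i=(l,1)$. Set $Y=\bigoplus_{l}\Sigma^{4-8Dl}E$. We define $X$ by the cofiber sequence
$$ Y\longrightarrow X\longrightarrow E\stackrel{\theta}{\longrightarrow}\Sigma Y, $$
where the $l$th component of $\theta$ is the graded commutator with $\kappa_l$. Thus $\theta=\sum_{i\in I}\alpha_i\theta_i$, where $\theta_i$ is, up to sign, the commutator with $\varphi\otimes t_i$ followed by the inclusion of the $l$th summand.
\end{definition}

The spectrum $X$ depends only on the homotopy ring spectrum $R$, and every step of its construction is effective.

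\begin{proposition}\label{threefour}
If $k\otimes R$ refines to an $A_\infty$-algebra over $k$, then $k\otimes X$ admits the structure of an $A_\infty$-algebra over $k$.
\end{proposition}

\begin{proof}
In this case $E_k=k\otimes E$ also refines to an $A_\infty$-algebra. Consider the $k$-linear stable $\infty$-category of right $E_k$-modules $Z$ equipped with maps $Z\to\Sigma^{5-8Dl}Z$, for $1\leq l\leq\ell$. Left multiplication by the classes $\kappa_l$ makes $E_k$ an object of this $\infty$-category. Its endomorphism algebra is the equalizer of left and right multiplication by the $\kappa_l$, which is $k\otimes X$.
\end{proof}

\section{From Ring Spectra to Solutions}\label{backward}

In this section $k$ is $S_{(2)}$ or $S^\wedge_2$, and $\Lambda=\pi_0k$. All spectra are implicitly tensored with $k$. Our goal is to prove the remaining implication of Theorem \ref{main}. In \S\ref{s41} we show that the attaching maps of $X$ are independent of one another. In \S\ref{s42} we deduce that they constrain every multiplication on $X$. The higher products enter only in \S\ref{s43}.

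\subsection{Independence of Attaching Maps}\label{s41}

Let $\calN$ be the class of spectra presented as finite sums of suspensions of the spectra $N^{\otimes n}$ and $N^{\otimes n}\otimes S/2^q$, for $n\geq0$. Since $q\geq2$, the identity of $S/2^q$ has order $2^q$. Hence $\calN$ is closed under smash products and duals. For $Z\in\calN$, let $\partial$ be the operator on $H_*Z$ obtained by applying $\varphi$ to each factor $N$ in turn and summing. On $H_*E$, it is the commutator with $\varphi$.

\begin{lemma}\label{independent}
Let $Z,Z'\in\calN$.
\begin{itemize}
\item[$(a)$] Every map from $Z$ to $Z'$, of any degree, commutes with $\partial$ in homology.
\item[$(b)$] Let $\{\psi_i\}_{i\in I}$ be maps from $Z$ to $Z'$ satisfying a homogeneous relation $\sum\alpha_i\psi_i=0$. Then each $\psi_i$ is zero in homology.
\end{itemize}
\end{lemma}

\begin{proof}
By duality we may assume that $Z=S$, so that the assertions concern Hurewicz images. We may also assume that $Z'=N^{\otimes n}\otimes T$, where $T$ is $S$ or $S/2^q$.

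The integral homology of $Z'$ is concentrated in degrees divisible by $7$. In the Atiyah--Hirzebruch spectral sequence for $T_*(N^{\otimes n})$, the first possible differential is $d_7=\nu^2\partial$. Since $\pi_6S=\Z/2$ is generated by $\nu^2$, this class is nonzero in $\pi_6T$. Hence $\partial$ annihilates all Hurewicz images, which proves $(a)$.

For $(b)$, let $J$ be the connective cover of the $K(1)$-local sphere at the prime $2$. There are maps of $E_\infty$-rings $J\to ko^\wedge_2\to\F_2$. The $K(1)$-local sphere is the fiber of $\psi^3-1$ on $KO^\wedge_2$, and we use the following consequences (see \cite{adams} and \cite[\S4]{bousfield}):
\begin{itemize}
\item We have $\pi_0J=\Z_2\oplus\Z/2$, $\pi_6J=0$, and $\pi_{8j}J=\Z/2$ for $j>0$.
\item For $n\equiv2\pmod8$, the group $\pi_nJ=\Z/2$ is generated by $\alpha(n)$ and maps isomorphically to $\pi_nko$.
\item For $n\equiv3\pmod8$, the group $\pi_nJ=\Z/8$ is generated by $\alpha(n)$.
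\item The torsion subgroup of $\pi_nJ$ has exponent at most $\max(8,2n+2)$.
\end{itemize}
We first prove:
\begin{itemize}
\item[$(\ast)$] If $\sum\alpha_i\gamma_i\in2\pi_nJ$, with $\gamma_i\in\pi_{n-n_i}J$, then each $\gamma_i$ maps to zero in $\pi_*\F_2$.
\end{itemize}
Only an index $i_0$ with $n_{i_0}=n$ is at issue, and every other nonzero $\gamma_i$ has positive degree. If $n\equiv2$, all other terms vanish in $\pi_*ko^\wedge_2$: either $\alpha_i$ maps to zero, or $\gamma_i$ is a torsion class in a degree divisible by $8$. If $n\equiv3$, all other terms have order at most $2$, and so lie in $2\pi_nJ$. In both cases $\gamma_{i_0}$ has even image in $\pi_0ko^\wedge_2$, which proves $(\ast)$.

Since $\pi_6J=0$, the $J$-module $J\otimes Z'$ is a sum of suspensions of $J$ and $J/2^q$. The Hurewicz map factors through $\pi_*(J\otimes Z')$, so we may treat each summand separately. For $J$ we apply $(\ast)$. For $J/2^q$, suppose that some $\psi_{i_0}$ has nonzero Hurewicz image. Its degree is $0$ or $1$. It cannot be $1$, since the boundary of $\psi_{i_0}$ would be a torsion element of $\pi_0J$, and such elements vanish in $\F_2$. So every $\psi_i$ has degree at most $n_{i_0}$, and its boundary in $\pi_*J$ is killed by $2^{q-1}$ by our choice of $q$. The reduction map $J/2^q\to J/2$ has degree $1$ on the bottom cell and $2^{q-1}$ on the top cell. It therefore carries each $\psi_i$ to the image of some $\gamma_i\in\pi_*J$. Then $\sum\alpha_i\gamma_i$ is divisible by $2$ and $\gamma_{i_0}$ is nonzero in $\F_2$, contradicting $(\ast)$.
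\end{proof}

\subsection{Rigidity of the Multiplication}\label{s42}

The algebra $H_*\End(N)$ consists of $2\times2$ matrices over $\F_2$. It has a basis $\varphi,1,\epsilon,e$ in degrees $-7,0,0,7$, where $\epsilon$ is a diagonal matrix unit, and we have $\partial\epsilon=\varphi$ and $\partial e=1$. Set
$$ H=H_*E,\qquad K=\ker(\partial:H\to H)=(1\otimes H_*R)\oplus(\varphi\otimes H_*R). $$
We regard $H_*R$ as a central subalgebra of $H$. Since $\theta$ is zero in homology, we can write
$$ H_*X=H\oplus\bigoplus_ly_lH,\qquad|y_l|=4-8Dl. $$
The summand $H$ lies in degrees $\geq-D-7$, and the others lie in degrees $\leq11-8D$. We denote the product of $H$ by juxtaposition.

\begin{proposition}\label{rigid}
Suppose that $X$ is given any structure of homotopy ring spectrum, and let $*$ denote the induced product on $H_*X$. Let $t$ be a generator and $h\in H$. Then
$$ t*h\equiv th\equiv h*t\pmod K. $$
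These congruences are equalities if $h$ lies in $K$ or in $e\otimes H_*R$.
\end{proposition}

The idea is that the unit of $X$ satisfies a relation of the form $\nu^2\cdot1+\sum\alpha_i\tau_i=0$. We can multiply this relation by any homotopy class $x$, and Lemma \ref{independent} then determines the products $\tau_i*x$.

\begin{proof}
We treat left multiplication; the argument for right multiplication is symmetric.

We first observe that $N$ admits a unital multiplication. The obstruction is the composite $S^{13}\to N\amalg_SN\to N$, where the first map attaches the top cell of $N\otimes N$. Its projection to $S^7$ is $\nu^2\pm\nu^2=0$. It therefore comes from $\pi_{13}S$, which vanishes at the prime $2$ \cite{toda}. By adjunction, the unit of $\End(N)$ extends to a map $\sigma:N\to\End(N)$. The commutator of $\varphi$ with $\sigma$ vanishes on the bottom cell, so it factors through $\rho$. Consequently there are classes $\tau_i:S^{6-n_i}\to Y$ with $\theta\circ(\sigma\otimes1)=\sum\tau_i\circ\alpha_i\rho$. Let $N'$ be the fiber of the map $(\alpha_i\rho):N\to\bigoplus S^{7-n_i}$. We obtain a map of cofiber sequences
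$$\begin{array}{ccccc}
\bigoplus_iS^{6-n_i}&\longrightarrow&N'&\longrightarrow&N\\
\downarrow&&\downarrow&&\downarrow\\
Y&\longrightarrow&X&\longrightarrow&E.
\end{array}$$

Let $W=R\oplus\Sigma^{-7}R$. The map $W\to E$ given by $1$ and $\varphi$ identifies $H_*W$ with $K$. It lifts to $X$, because $R$ is homotopy commutative and $\varphi^2=0$. In particular each generator lifts to $\pi_*X$. The unit of $*$ is a nonzero Hurewicz image in $H_0X=H_0E$, so it lies in $K$ by Lemma \ref{independent}$(a)$. The only such class is $1$.

Now consider the composite $N'\otimes W\to X\otimes X\to X$, formed using the given multiplication. For reasons of dimension, its restriction to $S^{6-n_i}\otimes W$ lifts to a map $\psi_i$ with target $Y$. Passing to cofibers, we obtain a map $\psi:N\otimes W\to E$ satisfying
$$ \sum_i\alpha_i\big(\theta_i\psi\pm\psi_i(\rho\otimes1)\big)=0. $$
By Lemma \ref{independent}$(b)$, the maps $\theta_i\psi$ and $\psi_i(\rho\otimes1)$ agree in homology. Fix $x\in K$, and let $h_x\in H$ be the image under $\psi$ of the product of the top class of $N$ with $x$. Lemma \ref{independent}$(a)$ gives $\partial h_x=1*x=x$. Therefore, if $l$ is the first coordinate of $i$,
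$$ \tau_i*x=y_l[\varphi\otimes t_i,h_x]=y_l\,t_ix. $$
Taking $x=1$ identifies the homology class of $\tau_i$ with $y_lt_i$. If $t$ is the $l$th generator, we have shown that
$$ y_l*x=y_lx,\qquad(y_lt)*x=y_l\,tx\qquad\text{for all }x\in K. $$

Left multiplication by $t$ is a self-map of $X$ of degree at least $-D$. For reasons of dimension it preserves $H$ and descends to a self-map of $E$. By Lemma \ref{independent}$(a)$ it commutes with $\partial$ on $H$, and in particular it preserves $K$. For $x\in K$, associativity now gives
$$ y_l(t*x)=y_l*(t*x)=(y_l*t)*x=(y_lt)*x=y_l\,tx, $$
so that $t*x=tx$. For arbitrary $h\in H$ we have $\partial h\in K$. Hence $\partial(t*h)=t*\partial h=\partial(th)$, which means that $t*h-th\in K$. Finally, suppose that $h\in e\otimes H_*R$. By Remark \ref{cells}, the degree of $t*h$ is congruent to $5$, $6$, $7$ or $8$ modulo $32$, and $K$ vanishes in these degrees.
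\end{proof}

\subsection{Extracting a Solution}\label{s43}

\begin{proposition}\label{fourone}
If $k\otimes X$ admits the structure of an $A_\infty$-algebra over $k$, then $\calP$ has a solution in $\Lambda$.
\end{proposition}

\begin{proof}
The classes $\nu^2$ and $\alpha_i$ vanish in $\pi_*\Lambda$. So $\Lambda\otimes_kX$ is represented by the cellular complex $C$ of $X$, whose only differentials are the maps $2^q$ in the Moore summands. We grade $C$ cohomologically and identify $C/2$ with $H_*X$. The $A_\infty$-algebra $\Lambda\otimes_kX$ can be represented by a cofibrant differential graded algebra over $\Lambda$ \cite[\S1.6]{DAG}, whose underlying complex is chain homotopy equivalent to $C$. Homotopy transfer \cite{markl} equips $C$ with operations $m_n$ satisfying the Stasheff identities, where $m_1$ is the differential and $m_2$ reduces modulo $2$ to the product $*$ of Proposition \ref{rigid}. We will make no use of a unit.

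By Remark \ref{cells}, the module $C^1$ has as a basis the cells $1\otimes v_j$ and $\epsilon\otimes v_j$, and $C^2=0$. Consider the maps given by $m_2$-multiplication, on either side,
$$ u_a:C^1\to C^{1+32a},\qquad u'_b:C^n\to C^{n+32(s+1)b}\quad(n=1,\ 32a,\ 32a+1). \eqno(\dagger)$$
By Proposition \ref{rigid} their matrices are unitriangular modulo $2$, so they are isomorphisms.

Set $F=F_\Lambda$. This is a local ring with residue field $\F_2$. Extend the operations to $C\otimes F$ by multiplying the coefficients in order. Every $\xi\in C^1\otimes\fm$ satisfies the Maurer--Cartan equation, because $C^2=0$. The usual twisting construction therefore gives a nonunital $A_\infty$-category with these elements as objects. The complex $\Hom(\eta,\xi)$ is $C\otimes F$, with differential and composition
$$ dg=\sum\pm m(\xi,\ldots,\xi,g,\eta,\ldots,\eta),\qquad
g\circ h=\sum\pm m(\xi,\ldots,\xi,g,\eta,\ldots,\eta,h,\zeta,\ldots,\zeta). $$
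The sums converge $\fm$-adically. Each $\Hom(0,\eta)$ is a complex of right $F$-modules, and composition on the left is $F$-linear.

\medskip\noindent\emph{Step 1: the objects.}
Let $u$ be one of the classes $u_a$ or $u'_b$. The condition that $u\in\Hom(\eta,\xi)$ be closed has the form
$$ m_2(\xi,u)\pm m_2(u,\eta)+(\text{terms of order}\geq2\text{ in }\xi,\eta)=0. $$
By $(\dagger)$, either of $\xi$ and $\eta$ may be prescribed, and the other is then found by successive approximation. Set $\xi=\sum v_j\otimes x_j$. Choose objects $\xi_a$, $\eta_b$ and $\eta_{ab}$ for which
$$ u_a\in\Hom(\xi_a,\xi),\qquad u'_b\in\Hom(\xi,\eta_b),\qquad u'_b\in\Hom(\xi_a,\eta_{ab}) $$
are closed. Since $u'_b*v_j=v_j*u'_b$, the linear term of $\eta_b$ is congruent to $\xi$ modulo $2$.

Composition on the right with $u'_b$ gives a chain map $\Hom(\eta_{ab},\eta_b)\to\Hom(\xi_a,\eta_b)$. It is bijective on the terms of degrees $32a$ and $32a+1$ of the source, as one sees by passing to the $\fm$-adic associated graded and using $(\dagger)$. Hence there is a closed $g_{ab}\in\Hom(\eta_{ab},\eta_b)$ with
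$$ u'_b\circ u_a=g_{ab}\circ u'_b. \eqno(\ddagger)$$

\medskip\noindent\emph{Step 2: the configuration.}
For an object $\eta$, let $V_{ab}(\eta)$ be the cohomology of $\Hom(0,\eta)$ in degree $d_{ab}-7$. By Remark \ref{cells}, the only cells in this degree and the two adjacent ones are those of $e\otimes M_{ab}$. It follows that
$$ V_{00}(\xi)=F^3,\qquad V_{a0}(\xi_a)=F,\qquad V_{0b}(\eta_b)=F/f_bF, $$
where $f_b=0$ if $L_b$ is ordinary. If $L_b$ is the special line of $z\in\{X_i,X'_i\}$, then $f_b$ is the differential from the top cell of $T_b$ to the bottom cell. Its constant term is $\pm\bar z$. Its linear term is congruent to $x_i$ modulo $2$, by Proposition \ref{rigid} and Definition \ref{defR}.

Composition with $u_a$ and $u'_b$ gives $F$-linear maps
$$ F\stackrel{p_a}{\longrightarrow}F^3\stackrel{l_b}{\longrightarrow}F/f_bF. $$
On the level of chains these are a column and a row over $F$. By Proposition \ref{rigid}, they have the same reductions as $\bar P_a$ and $\bar L_b$. Equation $(\ddagger)$ shows that the composite factors through $V_{ab}(\eta_{ab})$. If $P_a$ and $L_b$ are incident, this module vanishes because $M_{ab}=0$. We are therefore in the situation of Lemma \ref{staudt}, and obtain a solution of $\calE$ in $F$.

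\medskip\noindent\emph{Step 3: nondegeneracy.}
The special line of $X_i$ shows that a unit multiple of $X_i$ lies in $\fm$, so that $X_i\in\fm$. The special line $L_b$ of $X'_i$ gives an equation
$$ g\,(2^q+X_i)=f_b\,h, $$
where $g$ is a unit. Comparing constant terms, we find $2^qg(\emptyset)=\pm2^qh(\emptyset)$. Since $\Lambda$ is torsion-free, $h$ is also a unit. Comparing linear terms modulo $2$, we find that the linear term of $X_i$ is congruent to $x_i$. Hence the $X_i$ form a basis of $\fm/\fm^2$, and Proposition \ref{series}$(b)$ provides a solution of $\calP$ in $\Lambda$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Each coefficient of the solution constructed above is obtained from finitely many structure constants of the operations $m_n$ by finitely many arithmetic operations. There is a computable tree which has an infinite branch but no hyperarithmetic one \cite[Chapter 16]{rogers}. Applying the construction of Corollary \ref{analytic} to this tree, we obtain a finite spectrum which does admit $A_\infty$-structures, but for which the operations $(m_n)$ on the $2$-local cellular complex are never computable, or even hyperarithmetic.
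\end{remark}

\end{document}
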